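\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\Dp}{\mathrm{D}}
\newcommand{\DSS}{\mathrm{DSS}}
\newcommand{\DDS}{\mathrm{DDS}}
\newcommand{\SDS}{\mathrm{SDS}}
\newcommand{\SDD}{\mathrm{SDD}}
\newcommand{\SSD}{\mathrm{SSD}}
\newcommand{\DSD}{\mathrm{DSD}}
\newcommand{\DpS}{\Dp\psi\Sp}
\newcommand{\pDS}{\psi\Dp\Sp}
\newcommand{\Cyc}{\mathsf{C}}
\newcommand{\CIR}{\mathcal{C}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Ws}{W^{\mathrm{s}}}

\begin{document}

\title[Heteroclinic Cycles by Area Contraction]{Heteroclinic Cycles of Localized Frequency Synchrony: A Short Proof by Area Contraction}
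\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Populations of identical phase oscillators can take turns at running faster than one another. Bick described this switching by robust dissipative heteroclinic cycles in networks of three populations with two or three oscillators each. Here, we give a short proof that these cycles exist, on parameter regions that contain the original ones. The only difficult step is to find the saddle connections for three oscillators per population. We obtain them from the contraction of a weighted area, by an estimate that can be checked by hand. This replaces a Lyapunov function argument, which rests on a bound that turns out to be false.
\end{abstract}

\maketitle

\section{Introduction}

Identical oscillators in a symmetric network need not share a common average frequency. Invariant sets on which only some of them do are known as weak chimeras~\cite{AshwinBurylko}. If several such sets are saddles joined in a heteroclinic cycle, then the location of frequency synchrony can move through the network over time. Bick found this mechanism in networks with nonpairwise coupling~\cite{BickPRE}. The main results of~\cite{Bick}, Theorems~3.5 and~4.5, state that three populations of $N=2$ or $N=3$ oscillators support a robust dissipative heteroclinic cycle between sets with localized frequency synchrony.\footnote{All references to~\cite{Bick} are to the arXiv version of October 2018; we have not compared it with the journal version.} Subsequent work concerns the stability of the cycle for $N=2$~\cite{BickLohse}, the mean-field limit~\cite{BickBoehleKuehn}, and coupled copies of the cycle~\cite{Emelin}.

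For $N=2$ the saddle connections lie on invariant circles and are easy to find. For $N=3$, however, one has to join a source to a sink in a two-dimensional flow. The only argument we know of is that of~\cite{Bick}. It uses a product of sines~$V$ as a Lyapunov function. This leads to a quotient of two trigonometric expressions in two variables, whose singularities have to be removed and whose extrema have to be located. The resulting bound is stated there without the calculation, and it does not hold: $V$~fails to be monotone throughout the parameter region of the theorem (Remark~\ref{rem:Lyapunov}).

Here we use~$1/V$ as the density of an area, and follow sets rather than single trajectories. In the appropriate direction of time this area contracts, so an invariant set of finite area must be a null set. As a consequence, almost every trajectory comes from the source, including some that end in the sink. The gain is that the first harmonic of the coupling contracts area at a \emph{constant} rate. Hence there is no quotient to analyze, and a crude estimate of the higher harmonics is enough. Moreover, we need no information on other equilibria or on periodic orbits. In terms of the coupling strength~$K$ and the amplitude~$r$ of the higher harmonics, we obtain the cycle for
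\[2r<K<4r\quad(N=2),\qquad\qquad \tfrac{43}{3}r<K<18r\quad(N=3).\]
The corresponding regions in~\cite{Bick} are $2r<K<\min\{4r,1\}$ and $15r<K<\min\{18r,\frac94\}$.

Our argument combines two known ideas. First, to deduce the behavior of almost all trajectories from a density is Rantzer's dual to Lyapunov's theorem~\cite{Rantzer}. Second, Taga and Nakao~\cite{TagaNakao} showed that for purely sinusoidal coupling~$1/V$ is an eigenfunction of the Liouville operator; this is the constant rate mentioned above. The function~$V$ itself goes back to Watanabe and Strogatz~\cite{WatanabeStrogatz}. What we add is the treatment of the higher harmonics and the application to saddle connections. The reduction to one population, the local calculations, and the case $N=2$ follow~\cite{BickPRE, Bick}; we include their proofs so that nothing is assumed from these papers.

The paper has the following structure. Section~\ref{sec:Prelim} introduces the networks and reduces the problem to a single population. Section~\ref{sec:N2} settles the case of two oscillators per population, and Section~\ref{sec:N3} that of three. We close with some remarks on the scope of the method.

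\section{Preliminaries}\label{sec:Prelim}

\subsection{Heteroclinic cycles}

Hyperbolic equilibria $\xi_1,\dotsc,\xi_Q$ of a smooth vector field form a \emph{heteroclinic cycle} if the unstable manifold $\Wu(\xi_q)$ meets the stable manifold $\Ws(\xi_{q+1})$ for every~$q$ modulo~$Q$. For a vector field with symmetry, the cycle is \emph{robust} if it persists under all $C^1$-small perturbations with the same symmetry; cf.~\cite{Krupa}. Among the real parts of the eigenvalues at~$\xi_q$, let $-c_q$ be the negative one closest to zero and let~$e_q$ be the largest. The \emph{saddle value} of~$\xi_q$ is $c_q/e_q$, and the cycle is \emph{dissipative} if the product of its saddle values exceeds one.

\subsection{Populations with nonpairwise coupling}

Let $\Tor=\R/2\pi\Z$ and $N\in\{2,3\}$. The network of~\cite{Bick} has phases $\theta_{\sigma,k}\in\Tor$, where $\sigma\in\Z_3$ labels the population and $k=1,\dotsc,N$ the oscillator. They obey
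\begin{equation}\label{eq:Net}
\begin{split}
\dot\theta_{\sigma,k}=\omega+\sum_{j\neq k}\Big(&g_2(\theta_{\sigma,j}-\theta_{\sigma,k})
-KG_4(\theta_{\sigma-1};\theta_{\sigma,j}-\theta_{\sigma,k})\\
&+KG_4(\theta_{\sigma+1};\theta_{\sigma,j}-\theta_{\sigma,k})\Big),
\end{split}
\end{equation}
where $K>0$, the trigonometric polynomial~$g_2$ is specified below, and
\[G_4(\theta_\tau;\phi)=\frac1{N^2}\sum_{m,n=1}^N\sin(\theta_{\tau,m}-\theta_{\tau,n}+\phi+\alpha_4).\]
With $R_\tau=\abs{\frac1N\sum_k e^{i\theta_{\tau,k}}}$ we have $G_4(\theta_\tau;\phi)=R_\tau^2\sin(\phi+\alpha_4)$. Thus population~$\sigma$ evolves by
\begin{equation}\label{eq:Pop}
\dot\theta_k=\omega+\sum_{j\neq k}f_\kappa(\theta_j-\theta_k),\qquad
f_\kappa(\phi)=g_2(\phi)-\kappa\sin(\phi+\alpha_4),
\end{equation}
and the other two populations enter only through $\kappa=K(R_{\sigma-1}^2-R_{\sigma+1}^2)$.

We factor out the common phase shift of each population. Then~\eqref{eq:Pop} becomes a vector field~$X_\kappa$ on $\Tor^N/\Tor$, and~\eqref{eq:Net} becomes a vector field on $(\Tor^N/\Tor)^3$. As in~\cite{Bick}, equilibria and heteroclinic cycles refer to this reduced system. Its symmetries are the permutations within each population and the cyclic permutations of the populations.

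\subsubsection{Synchrony and splay phase}

The configuration $\theta_k=k\delta$ is called \emph{synchrony}~$\Sp$ for $\delta=0$ and \emph{splay phase}~$\Dp$ for $\delta=2\pi/N$; it has $R=1$ and $R=0$, respectively. In either case all oscillators rotate with the same frequency $\omega+\sum_{j=1}^{N-1}f_\kappa(j\delta)$, which we denote by $\Omega_\Sp(\kappa)$ or $\Omega_\Dp(\kappa)$. Hence~$\Sp$ and~$\Dp$ are equilibria of~$X_\kappa$ for all~$\kappa$. The Jacobian of~\eqref{eq:Pop} is circulant there, so the eigenvalues of~$X_\kappa$ are
\[\sum_{j=1}^{N-1}f_\kappa'(j\delta)\big(e^{2\pi ijl/N}-1\big),\qquad l=1,\dotsc,N-1;\]
cf.~\cite{AshwinSwift}. Since $N\in\{2,3\}$, they all have the real part
\begin{equation}\label{eq:Eig}
-\tfrac N2\big(f_\kappa'(\delta)+f_\kappa'(-\delta)\big),
\end{equation}
which we denote by $\lambda_\Sp(\kappa)$ or $\lambda_\Dp(\kappa)$.

\subsubsection{From one population to the network}

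A word such as $\DSS$ lists the states of the three populations, and the letter~$\psi$ marks a population whose state is arbitrary. An invariant set of~\eqref{eq:Net} has \emph{localized frequency synchrony} if, on this set, the time averages of~$\dot\theta_{\sigma,k}$ agree within each population but not across all populations. We look for the cycle
\[\Cyc_N=(\DSS,\DDS,\SDS,\SDD,\SSD,\DSD).\]

\begin{lem}\label{lem:Reduction}
Assume that $\lambda_\Sp(0),\lambda_\Dp(0)<0$ and
\begin{equation}\label{eq:Cl}\tag{C$\lambda$}
\lambda_\Dp(-K)<0<\lambda_\Sp(-K),\qquad \lambda_\Sp(K)<0<\lambda_\Dp(K).
\end{equation}
Assume further that~$X_{-K}$ has a trajectory from~$\Sp$ to~$\Dp$ and that~$X_K$ has one from~$\Dp$ to~$\Sp$. Then~$\Cyc_N$ is a robust heteroclinic cycle of~\eqref{eq:Net}. It is dissipative if
\begin{equation}\label{eq:Cn}\tag{C$\nu$}
\frac{\min\{\abs{\lambda_\Dp(0)},\abs{\lambda_\Sp(K)}\}}{\lambda_\Sp(-K)}\cdot
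\frac{\min\{\abs{\lambda_\Sp(0)},\abs{\lambda_\Dp(-K)}\}}{\lambda_\Dp(K)}>1,
\end{equation}
and its saddles have localized frequency synchrony if
\begin{equation}\label{eq:Co}\tag{C$\Omega$}
\Omega_\Sp(0)\neq\Omega_\Dp(0).
\end{equation}
\end{lem}

\begin{proof}
By cyclic symmetry we need only treat $\DSS\to\DDS\to\SDS$. The three populations have $\kappa=0,-K,K$ at~$\DSS$ and $\kappa=K,-K,0$ at~$\DDS$. A population in~$\Sp$ or~$\Dp$ stays there whatever the others do, so both Jacobians are block diagonal. The real parts of their eigenvalues are therefore
\[\lambda_\Dp(0),\ \lambda_\Sp(-K),\ \lambda_\Sp(K)\qquad\text{and}\qquad
\lambda_\Dp(K),\ \lambda_\Dp(-K),\ \lambda_\Sp(0).\]
Thus both equilibria are hyperbolic, and their saddle values are the two factors in~\eqref{eq:Cn}.

The vector field is~$X_{-K}$ on~$\DpS$ and~$X_K$ on~$\pDS$, which gives the two connections. Now~$\Sp$ and~$\Dp$ are isolated fixed points of the cyclic permutation of the oscillators in $\Tor^N/\Tor$. Hence~$\DpS$ and~$\pDS$ are components of fixed-point sets of symmetries, and they remain invariant under symmetric perturbations. Within them, each connection joins a hyperbolic source to a hyperbolic sink, and so it persists.

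Finally, the frequencies at~$\DSS$ are $\Omega_\Dp(0)$, $\Omega_\Sp(-K)$, and $\Omega_\Sp(K)$. The last two have mean~$\Omega_\Sp(0)$, so by~\eqref{eq:Co} the three are not all equal. For~$\DDS$ exchange the roles of~$\Sp$ and~$\Dp$.
\end{proof}

\section{Cycles for Populations of Two Oscillators}\label{sec:N2}

Let $N=2$ and
\begin{equation}\label{eq:g2N2}
g_2(\phi)=\sin(\phi+\alpha_2)-r\sin(2(\phi+\alpha_2)).
\end{equation}
In the coordinate $\psi=\theta_2-\theta_1$, the vector field~$X_\kappa$ reads
\[\dot\psi=f_\kappa(-\psi)-f_\kappa(\psi)=(A+B\cos\psi)\sin\psi\]
with $A=2\kappa\cos\alpha_4-2\cos\alpha_2$ and $B=4r\cos 2\alpha_2$. In particular, $\lambda_\Sp(\kappa)=B+A$ and $\lambda_\Dp(\kappa)=B-A$.

\begin{thm}\label{thm:N2}
Let $N=2$ and let~$g_2$ be given by~\eqref{eq:g2N2}. Suppose that $\sin\alpha_2\neq0$, that $\lambda_\Sp(0),\lambda_\Dp(0)<0$, and that~\eqref{eq:Cl} and~\eqref{eq:Cn} hold. Then~$\Cyc_2$ is a robust dissipative heteroclinic cycle of~\eqref{eq:Net} whose saddles have localized frequency synchrony. For $(\alpha_2,\alpha_4)=(\frac\pi2,\pi)$ these hypotheses hold whenever $2r<K<4r$.
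\end{thm}

\begin{proof}
The factor $A+B\cos\psi$ lies between $\lambda_\Sp(\kappa)$ and $-\lambda_\Dp(\kappa)$. By~\eqref{eq:Cl} it is positive for $\kappa=-K$ and negative for $\kappa=K$. So in both cases the interval $(0,\pi)$ is the trajectory required in Lemma~\ref{lem:Reduction}. Moreover, $\Omega_\Sp(0)-\Omega_\Dp(0)=2\sin\alpha_2$, which gives~\eqref{eq:Co}.

For $(\alpha_2,\alpha_4)=(\frac\pi2,\pi)$ we have $A=-2\kappa$ and $B=-4r$. The sign conditions become $0<2r<K$. Both factors in~\eqref{eq:Cn} equal $2r/(K-2r)$, which exceeds one if $K<4r$.
\end{proof}

These hypotheses are implied by the conditions (C$\Omega$N2), (C$\lambda$N2), and (C$\nu$N2) of~\cite{Bick}, for any~$\alpha_2$ and~$\alpha_4$.

\section{Cycles for Populations of Three Oscillators}\label{sec:N3}

Now let $N=3$. As in~\cite[Section~4]{Bick} we take\footnote{In~\cite{Bick} the second harmonic carries a coefficient~$a_2$; the eigenvalues and vector fields given there are those for $a_2=1$.}
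\begin{equation}\label{eq:g2N3}
\begin{gathered}
g_2(\phi)=\sin(\phi+\alpha_2)-r\big(\sin(2(\phi+\alpha_2))+\sin(6(\phi+\alpha_2))\big),\\
(\alpha_2,\alpha_4)=(\tfrac\pi2,\pi),
\end{gathered}
\end{equation}
so that
\begin{equation}\label{eq:f}
f_\kappa(\phi)=\cos\phi+\kappa\sin\phi+r(\sin2\phi+\sin6\phi).
\end{equation}

\subsection{Local dynamics}

The conditions at the saddles follow by substitution.

\begin{lem}\label{lem:Local}
If $10r<K<18r$, then $\lambda_\Sp(0),\lambda_\Dp(0)<0$ and the conditions \eqref{eq:Cl}, \eqref{eq:Cn}, and~\eqref{eq:Co} hold.
\end{lem}

\begin{proof}
The hypothesis forces $r>0$. By~\eqref{eq:Eig},
\[\lambda_\Sp(\kappa)=-3\kappa-24r,\qquad \lambda_\Dp(\kappa)=\tfrac32\kappa-15r,\]
which have the required signs since $K>10r$. The left side of~\eqref{eq:Cn} is
\[\frac{15r}{3K-24r}\cdot\frac{24r}{\frac32K-15r}=\frac{80r^2}{80r^2-K(18r-K)}>1.\]
Finally, $\Omega_\Sp(0)=\omega+2$ and $\Omega_\Dp(0)=\omega-1$.
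\end{proof}

\subsection{Global dynamics}

Two oscillators of a population that coincide do so for all time. Hence the configurations with three distinct phases in a given cyclic order form an invariant set. In terms of the gaps $x_k=\theta_{k+1}-\theta_k$, with indices modulo~$3$, this is the open triangle
\[\CIR=\{\,x_1,x_2,x_3>0,\ x_1+x_2+x_3=2\pi\,\}.\]
Its center is~$\Dp$, and each of its three corners represents~$\Sp$. On~$\CIR$ set
\[V=\sin\frac{x_1}2\,\sin\frac{x_2}2\,\sin\frac{x_3}2>0.\]
For a vector field~$Y$, let $L(Y)=\dot V/V$ be the derivative of $\log V$ along~$Y$. Then
\[E(Y)=\Div Y-L(Y)\]
is the rate at which the flow of~$Y$ expands the weighted area $V^{-1}\ud x_1\ud x_2$. We first show that contraction of this area is all we need, adapting the argument of Rantzer~\cite{Rantzer}.

\begin{lem}\label{lem:Area}
Let~$Y$ be a smooth vector field on $\Tor^3/\Tor$ that leaves~$\CIR$ invariant and has a hyperbolic source at~$\Sp$. If~$L(Y)$ is bounded on~$\CIR$ and $\sup_\CIR E(Y)<0$, then almost every point of~$\CIR$ belongs to~$\Wu(\Sp)$.
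\end{lem}

\begin{proof}
Since~$L(Y)$ is bounded, there are $s\in(0,1)$ close to~$1$ and $c>0$ with $\Div Y-sL(Y)\leq-c$ on~$\CIR$. Let $\ud\mu=V^{-s}\ud x_1\ud x_2$ and $B=\CIR\smallsetminus\Wu(\Sp)$. As~$\Sp$ is a source, $B$~avoids a neighborhood of the corners. Away from the corners, $V$~is comparable to the distance from the boundary of~$\CIR$, so $s<1$ gives $\mu(B)<\infty$. But~$B$ is invariant under the flow~$\Phi_t$ of~$Y$, and Liouville's formula yields
\[\mu(B)=\mu(\Phi_1(B))=\int_B\exp\Big(\int_0^1\big(\Div Y-sL(Y)\big)\circ\Phi_t\,\ud t\Big)\ud\mu\leq e^{-c}\mu(B).\]
Hence $\mu(B)=0$.
\end{proof}

Next we calculate the rate for~$X_\kappa$. With $z_k=e^{i\theta_k}$ define
\[p_m=\sum_{k=1}^3z_k^m,\qquad q_m=\sum_{a=1}^{m-1}\sum_{k=1}^3z_k^az_{k+1}^{m-a},\]
and
\begin{equation}\label{eq:Em}
E_m=3m-(m-1)\abs{p_m}^2+\Rep(\bar p_mq_m).
\end{equation}

\begin{lem}\label{lem:Rate}
The function $L(X_\kappa)$ is bounded on~$\CIR$, and
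\[E(X_\kappa)=3\kappa+r(E_2+E_6).\]
\end{lem}

\begin{proof}
The vector field~$X_\kappa$ is induced by $\dot\theta_k=\sum_{j=1}^3f_\kappa(\theta_j-\theta_k)$, which differs from~\eqref{eq:Pop} by a common constant. This field on~$\Tor^3$ does not depend on the common phase, so it has the same divergence as~$X_\kappa$. Both the divergence and~$L$ are linear in the coupling function. It thus suffices to evaluate them for $e^{-im\phi}=\cos m\phi-i\sin m\phi$, that is, for $\dot\theta_k=\bar p_mz_k^m$.

The divergence is $\sum_k im(\bar p_mz_k^m-1)=im(\abs{p_m}^2-3)$. Using $\cot(x_k/2)=i(z_{k+1}+z_k)/(z_{k+1}-z_k)$ and the geometric sum, we find
\begin{equation}\label{eq:L}
\begin{split}
L&=\frac12\sum_k\cot\frac{x_k}2\,(\dot\theta_{k+1}-\dot\theta_k)\\
&=\frac i2\,\bar p_m\sum_k(z_{k+1}+z_k)\frac{z_{k+1}^m-z_k^m}{z_{k+1}-z_k}
=i\,\bar p_m(p_m+q_m),
\end{split}
\end{equation}
which is bounded. Subtraction gives $E=-i\big(3m-(m-1)\abs{p_m}^2+\bar p_mq_m\big)$. So $\sin m\phi$ contributes~$E_m$, and $\cos m\phi$ contributes $\Imp(\bar p_mq_m)$. Since $q_1=0$, the contributions of $\sin\phi$ and $\cos\phi$ are~$3$ and~$0$. Now use~\eqref{eq:f}.
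\end{proof}

It remains to bound the contribution of the higher harmonics.

\begin{lem}\label{lem:Bound}
We have $\abs{E_2+E_6}\leq43$.
\end{lem}

\begin{proof}
For the upper bound, insert $\abs{q_m}\leq3(m-1)$ into~\eqref{eq:Em} to get
\[E_m\leq3m+(m-1)\abs{p_m}(3-\abs{p_m})\leq3m+\tfrac94(m-1).\]
Thus $E_2+E_6\leq24+\frac{27}2<43$.

For the lower bound, note that any three angles with $t_1+t_2+t_3\in2\pi\Z$ satisfy
\[3+2\sum_k\cos t_k=\big|1+e^{it_1}+e^{i(t_1+t_2)}\big|^2\geq0,\]
and that for $t_k=ax_k$ this expression equals~$\abs{p_a}^2$. For $a+b=m$, multiplying out gives
\begin{align*}
\Rep\Big(\bar p_m\sum_kz_k^az_{k+1}^b\Big)
&=\sum_k\big(\cos ax_k+\cos bx_k+\cos(ax_{k+2}-bx_{k+1})\big)\\
&\geq\tfrac12\big(\abs{p_a}^2+\abs{p_b}^2-9\big).
\end{align*}
Summing over~$a$ we obtain $\Rep(\bar p_mq_m)\geq\sum_{a=1}^{m-1}(\abs{p_a}^2-\frac92)$. In $E_2+E_6$ the terms~$\abs{p_2}^2$ cancel, which leaves
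\[E_2+E_6\geq-3-5\abs{p_6}^2+P,\qquad P:=2\abs{p_1}^2+\abs{p_3}^2+\abs{p_4}^2+\abs{p_5}^2.\]
The~$z_k$ are the roots of $z^3-p_1z^2+w\bar p_1z-w$, where $w=z_1z_2z_3$ has modulus one. This gives Newton's identity $p_6=p_1p_5-w\bar p_1p_4+wp_3$, and so
\[2\abs{p_6}\leq2\abs{p_1}\abs{p_5}+2\abs{p_1}\abs{p_4}+2\abs{p_3}\leq P+1.\]
Since $\abs{p_6}\leq3$, we conclude that $E_2+E_6\geq-4+2\abs{p_6}-5\abs{p_6}^2\geq-43$.
\end{proof}

Both saddle connections now come from the same argument.

\begin{thm}\label{thm:N3}
Let $N=3$, let the coupling be given by~\eqref{eq:g2N3}, and suppose that
\[\tfrac{43}3r<K<18r.\]
Then~$\Cyc_3$ is a robust dissipative heteroclinic cycle of~\eqref{eq:Net} whose saddles have localized frequency synchrony. Consecutive saddles are joined by a two-dimensional set of heteroclinic trajectories.
\end{thm}

\begin{proof}
Let~$Y$ be either~$X_{-K}$ or~$-X_K$. By Lemma~\ref{lem:Local}, in both cases~$Y$ has a hyperbolic source at~$\Sp$ and a hyperbolic sink at~$\Dp$. By Lemmas~\ref{lem:Rate} and~\ref{lem:Bound}, $L(Y)$ is bounded and
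\[E(Y)\leq-3K+43r<0.\]
Hence the open set~$\Wu(\Sp)$ has full measure in~$\CIR$ by Lemma~\ref{lem:Area}. It therefore meets the basin of~$\Dp$ in a nonempty open set. This set consists of trajectories from~$\Sp$ to~$\Dp$ for~$X_{-K}$ and, after reversing time, of trajectories from~$\Dp$ to~$\Sp$ for~$X_K$. The remaining hypotheses of Lemma~\ref{lem:Reduction} hold by Lemma~\ref{lem:Local}.
\end{proof}

\begin{rem}\label{rem:Lyapunov}
The proof of~\cite[Lemma~4.3]{Bick} asserts that~$V$ increases along~$X_{-K}$ on $\CIR\smallsetminus\{\Dp\}$ once $K>15r$. However, at $(z_1,z_2,z_3)=(1,1,-1)$ we have $p_1=1$, $p_2=p_6=3$, $q_2=-1$, and $q_6=3$. So~\eqref{eq:L} shows that
\[\dot V/V\to K-24r\qquad\text{as}\quad(x_1,x_2,x_3)\to(0,\pi,\pi).\]
In the notation of~\cite{Bick} this means $\lVert R\rVert_\CIR\geq24$ rather than $\lVert R\rVert_\CIR<15$. Correcting the constant does not rescue that argument, since dissipativity requires $K<18r$. Theorem~\ref{thm:N3} shows that the statement of~\cite[Theorem~4.5]{Bick} is nevertheless true on its entire parameter region.
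\end{rem}

\section{Discussion and Conclusions}

For $N=3$, the coupling between populations changes a weighted area at the constant rate $\pm3K$, while the higher harmonics contribute at most~$43r$ in absolute value. Comparing these two numbers is all that the saddle connections require. We did not try to optimize the constant~$43$, and we leave open whether the local condition $K>10r$ already implies the connections.

The method gives information on almost all trajectories in one direction of time only. It shows that almost every point of~$\Wu(\DDS)$ converges to~$\SDS$, but not that almost every point of~$\Wu(\DSS)$ converges to~$\DDS$. In particular, we do not reprove the finer description of the heteroclinic chain for small~$r$ in~\cite[Theorem~4.7]{Bick}, which the existence theorems do not need.

Finally, the first harmonic changes a weighted volume at a constant rate for larger populations as well~\cite{TagaNakao}. For $N\geq4$, however, $\kappa$ affects only two of the eigenvalues at the splay phase, so it cannot turn~$\Dp$ from a sink into a source. The connection from~$\Dp$ to~$\Sp$ in such networks would need an additional argument.

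\end{document}
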